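\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}{Claim}
\usepackage{setspace}

\begin{document}

\onehalfspace

\title{A Short Proof of the Characterization of\\ Mixed Unit Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joos, and independently Shuchat, Shull, Trenk and West, determined the forbidden induced subgraphs
for the intersection graphs of unit intervals whose ends may be open or closed.
We give a short and self-contained proof of Joos's theorem.
It analyzes one fixed representation with integer endpoints,
and it yields the version for graphs with twins at the same time.

\bigskip

\noindent {\bf Keywords:} mixed unit interval graph; interval graph; forbidden induced subgraph
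\end{abstract}

\section{Introduction}

An \textit{interval representation} of a graph assigns a real interval to each vertex,
so that two distinct vertices are adjacent exactly when their intervals meet.
A graph with such a representation is an \textit{interval graph}.
It is a \textit{mixed unit interval graph} if the intervals can be chosen to have length one,
each of them being closed, open, or half-open.

Roberts \cite{roberts} proved that closed unit intervals represent precisely the interval graphs without an induced claw $K_{1,3}$.
Rautenbach and Szwarcfiter \cite{rs} found the forbidden subgraphs when closed and open unit intervals are both allowed.
Dourado et al.\ \cite{dlprs} admitted half-open intervals as well and settled the diamond-free case.
The general case was solved by Joos \cite{joos} and, independently, by Shuchat, Shull, Trenk and West \cite{sstw},
who also gave a quadratic-time algorithm.
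Talon and Kratochv\'il \cite{tk} later treated the remaining combinations of interval types.

The two proofs of the general case start from a representation with distinct endpoints and repair it.
Wherever one interval lies inside another, a chain of further intervals has to be adjusted,
and much of the work goes into controlling how these chains and adjustments interact.
In \cite{joos} this takes ten claims and three successive modifications of the representation.
In \cite{sstw} it takes the analysis of a sweep algorithm.

We work instead with a representation on the points $1,\dots,m$ in which every point is both a left and a right endpoint.
There the forbidden subgraphs force the two intervals in each link of a chain to differ by at most one step at either end.
Three short claims establish this, and the required representation can then be written down directly.
No result from the literature is needed.

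Section 2 contains notation, two standard lemmas, and an account of the ideas taken from earlier work.
Section 3 contains the characterization and its proof.

\section{Preliminary Remarks}

All graphs are finite and simple, and all intervals are nonempty and bounded.
For a set $\mathcal{M}$ of graphs, a graph is $\mathcal{M}$-\textit{free} if none of its induced subgraphs is isomorphic to a member of $\mathcal{M}$.
\textit{Twins} are distinct vertices with equal closed neighborhoods, and a graph without twins is \textit{twin-free}.
Every interval representation of a twin-free graph is injective.

The first lemma is the classical representation by maximal cliques; see \cite{fishburn,golumbic}.
In the language of orders it goes back to Greenough; see \cite{sst}.

\begin{lemma}\label{integer}
Every interval graph has a representation by closed intervals $[\ell(v),r(v)]$, possibly single points,
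such that for some $m$ both the set of left endpoints and the set of right endpoints equal $\{1,\dots,m\}$.
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{integer}:}
Let $I$ be any interval representation.
Choose a smallest set $P=\{p_1<\dots<p_m\}$ that meets every nonempty set $I(u)\cap I(v)$, where $u=v$ is allowed.
Let $\ell(v)$ and $r(v)$ be the least and the greatest $i$ with $p_i\in I(v)$.
The intervals $[\ell(v),r(v)]$ represent the same graph.
By minimality, each $p_i$ is the only point of $P$ in some $I(u)\cap I(v)$.
This means that $\max\{\ell(u),\ell(v)\}=i=\min\{r(u),r(v)\}$.
$\Box$

\bigskip

The second lemma is a form of ``proper $=$ unit'' \cite{bw,roberts} that respects coinciding endpoints.
It serves the same purpose as the equivalence of mixed proper and mixed unit interval graphs in \cite{dlprs}.
Its proof is the usual solution of Abel's functional equation, whose connection with unit representations is known \cite{abel}.

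\begin{lemma}\label{stretch}
Let $x_1<\dots<x_s$ and $y_1<\dots<y_s$ be real numbers with $x_i<y_i$ for all $i$.
Then there is an increasing bijection $h:\mathbb{R}\to\mathbb{R}$ with $h(y_i)=h(x_i)+1$ for all $i$.
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{stretch}:}
Let $f$ interpolate the values $f(x_i)=y_i$ linearly, with slope $1$ outside $[x_1,x_s]$.
Then $f$ is an increasing bijection of $\mathbb{R}$, and $f(x)-x\geq\min_i(y_i-x_i)>0$ for all $x$.
Hence the intervals $[f^k(0),f^{k+1}(0))$, $k\in\mathbb{Z}$, partition $\mathbb{R}$.
Put $h(f^k(x))=k+x/f(0)$ for $0\leq x<f(0)$ and $k\in\mathbb{Z}$.
This is an increasing bijection with $h(f(x))=h(x)+1$ for all $x$.
$\Box$

\bigskip

Several other ingredients below are also borrowed.
The forbidden graphs and their names are those of \cite{joos}.
The rigidity of the claw and of the graphs $Q_k$, which we prove again in Lemma~\ref{necessity}, is due to Dourado et al.\ \cite{dlprs}.
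The idea of giving an inner interval the endpoints of an outer one comes from \cite{rs},
and our left and right pairs correspond to the links of the chains in \cite{joos,sstw}.
Lemma \ref{integer} is the starting point in \cite{sst,sstw} as well,
where the endpoints are at once separated by a perturbation depending on length.
We use a similar perturbation, but only at the very end.
What is new is the analysis of the unperturbed representation in Claims \ref{c1} to \ref{c3}
and the one-step construction that it permits.

\section{Results}

For $k\geq 0$, let $Q_k$ consist of a path $a_{-1}a_0a_1\dots a_k$ and vertices $b_0,\dots,b_k$,
where $b_0$ is adjacent only to $a_0$, and $b_i$ is adjacent only to $a_{i-1}$ and $a_i$ for $i\geq1$.
See Figure \ref{figQ}.
The forbidden graphs are the following.
\begin{itemize}
\item $K_{2,3}^*$ consists of two adjacent vertices, both joined to three pairwise nonadjacent vertices.
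\item $R_k$ ($k\geq0$) is $Q_k$ with two new vertices, each adjacent only to $a_k$. Thus $R_0=K_{1,4}$.
\item $S_k$ ($k\geq1$) is $Q_k$ with a new vertex $t$ adjacent to $b_k$, $a_{k-1}$, and $b_{k-1}$.
\item $S_k'$ ($k\geq1$) is $Q_k$ with a new vertex $t$ adjacent to $a_k$, $b_k$, and $a_{k-1}$.
\item $S_k''$ ($k\geq1$) is $S_k$ with the additional edge $ta_{k-2}$. The graph $S_1''$ is also called $G_1$.
\item $T_{i,j}$ ($i,j\geq0$) consists of $Q_i$, a disjoint copy of $Q_j$ whose vertices carry primes,
and the three edges $a_ia_j'$, $a_ib_j'$, and $b_ia_j'$. Thus $T_{i,j}\cong T_{j,i}$.
\end{itemize}
Let $\mathcal{R}$, $\mathcal{S}$, $\mathcal{S}'$, and $\mathcal{T}$ be the sets of all $R_k$, $S_k$, $S_k'$, and $T_{i,j}$, respectively,
and let $\mathcal{S}''=\{S_k'':k\geq2\}$.
Observe that identifying the vertices $a_i$ and $a_j'$ in disjoint copies of $Q_i$ and $Q_j$ produces $R_{i+j}$.

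\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=1]
\foreach \x/\n in {0/{a_k},1.5/{a_{k-1}},3.5/{a_2},5/{a_1},6.5/{a_0},8/{a_{-1}}}
  {\fill (\x,0) circle (0.1); \node at (\x,-0.45) {$\n$};}
\foreach \x/\n in {0.75/{b_k},4.25/{b_2},5.75/{b_1},7.25/{b_0}}
  {\fill (\x,1) circle (0.1); \node at (\x,1.45) {$\n$};}
\foreach \x in {2.1,2.5,2.9} {\fill (\x,0) circle (0.04);}
\draw[thick] (0,0)--(1.5,0)--(0.75,1)--cycle;
\draw[thick] (3.5,0)--(8,0);
\draw[thick] (3.5,0)--(4.25,1)--(5,0)--(5.75,1)--(6.5,0)--(7.25,1);
\end{tikzpicture}
\end{center}
\caption{The graph $Q_k$.}\label{figQ}
\end{figure}

\begin{lemma}\label{necessity}
Every twin-free mixed unit interval graph is $\{K_{2,3}^*\}\cup\mathcal{R}\cup\mathcal{S}\cup\mathcal{S}'\cup\mathcal{T}$-free.
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{necessity}:}
Let $I$ be a representation by unit intervals, and recall that $I$ is injective.
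The leaves of an induced claw have disjoint intervals, so one leaf lies in the middle.
The interval of the center contains a point on each side of the middle leaf.
Since all lengths are $1$, it follows that
\begin{quote}
\textit{the middle leaf is open, the center is its closure, and each of the other two leaves contains an endpoint of the center and is not open.}
\end{quote}
This excludes $R_0$, which has two different middle leaves, and $K_{2,3}^*$, whose two centers would have the same interval.

Next we show that every induced $Q_k$ with $k\geq1$ satisfies, up to translation and reflection,
\begin{equation}\label{rigid}
I(a_{k-1})=[1,2]\quad\text{and}\quad\{I(a_k),I(b_k)\}=\{[0,1],(0,1]\}.
\end{equation}
Note that (\ref{rigid}) has the following consequence for every further vertex $z$:
\begin{equation}\label{next}
\text{if $z$ is adjacent to exactly one of $a_k$ and $b_k$, then $I(z)$ is $[-1,0]$ or $(-1,0]$.}
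\end{equation}
For $k=1$, consider the claw with center $a_0$ and leaves $a_{-1},b_0,a_1$, and let $I(a_0)=[1,2]$.
If $a_1$ were the middle leaf, then $I(b_1)$ would meet $(1,2)$ and avoid $1$ and $2$, so $I(b_1)=(1,2)=I(a_1)$.
Hence we may assume that $a_1$ is the left leaf.
Then $I(a_{-1})$ and $I(b_0)$ cover $(1,2]$, so $I(a_1)$ and $I(b_1)$ meet $[1,2]$ only in the point $1$.
This gives (\ref{rigid}).
To pass from $k$ to $k+1$, apply (\ref{next}) to $a_{k+1}$ and $b_{k+1}$, note that their neighbor $a_k$ must have the interval $[0,1]$, and translate by $1$.

Let $k\geq1$.
In $R_k$, the intervals of the two new vertices would both contain $0$ by (\ref{next}).
In $S_k$, the interval $I(t)$ would miss $I(a_{k-1})$ by (\ref{next}).
In $S_k'$, any two of $a_k,b_k,t$ can serve as $a_k,b_k$ in an induced $Q_k$.
So exactly one of any two of their three intervals would be closed, which is impossible.

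It remains to exclude $T_{i,j}$ with $i\geq j$.
If $i\geq1$, then by (\ref{rigid}) and (\ref{next}) we may assume
\begin{equation}\label{two}
I(b_i)=(0,1]\quad\text{and}\quad I(b_j')\in\{[-1,0],(-1,0]\}.
\end{equation}
If also $j\geq1$, then $I(a_j')$ has the same endpoints as $I(b_j')$ by (\ref{rigid}), so it misses $I(b_i)$, a contradiction.
Thus $j=0$.
Consider the claw with center $a_0'$ and leaves $a_{-1}',b_0',b_i$.
The middle leaf is not $a_{-1}'$, because $a_i$ is adjacent to the other two leaves but not to $a_{-1}'$.
So exactly one of $I(b_0')$ and $I(b_i)$ is open, and $I(a_0')$ is its closure.
For $i\geq1$ this contradicts (\ref{two}).
For $i=0$ the same holds for $I(a_0)$ by symmetry, and $I(a_0)=I(a_0')$ contradicts injectivity.
$\Box$

\bigskip

The equivalence of (i) and (ii) below is the main theorem of \cite{joos}.

\begin{thm}\label{mainthm}
The following are equivalent for a twin-free graph $G$.
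\begin{enumerate}[(i)]
\item $G$ is a mixed unit interval graph.
\item $G$ is a $\{K_{2,3}^*\}\cup\mathcal{R}\cup\mathcal{S}\cup\mathcal{S}'\cup\mathcal{T}$-free interval graph.
\item $G$ is a $\{G_1\}\cup\mathcal{R}\cup\mathcal{S}\cup\mathcal{S}''\cup\mathcal{T}$-free interval graph.
\end{enumerate}
\end{thm}

\noindent
\textit{Proof of Theorem \ref{mainthm}:}
By Lemma \ref{necessity}, (i) implies (ii).
Since $G_1-a_1\cong K_{2,3}^*$ and $S_{k+1}''-\{a_{k+1},b_{k+1}\}\cong S_k'$ for $k\geq1$, (ii) implies (iii).

Assume (iii). To prove (i), we may suppose that $G$ is nonempty and has no isolated vertex.
Fix a representation as in Lemma \ref{integer}.
It is injective, so we identify each vertex $v$ with its interval $[\ell(v),r(v)]$.

A pair $(a,b)$ of vertices is \textit{nested} if $\ell(a)<\ell(b)$ and $r(b)<r(a)$.
We define \textit{left pairs} recursively by two rules.
\begin{itemize}
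\item[(L1)] Every nested pair is a left pair.
\item[(L2)] If $(a^*,b^*)$ is a left pair, $r(a)=r(b)=\ell(a^*)$, and $\ell(a)<\ell(b)$, then $(a,b)$ is a left pair.
\end{itemize}
\textit{Right pairs} are defined by the mirror images of these rules.
Our assumptions are invariant under reflection, so every statement about left pairs has a mirror image for right pairs.

Every left pair $(a,b)$ has a \textit{tail}.
This is an induced copy $Q$ of some $Q_k$ with $a_k=a$ and $b_k=b$, where $k=0$ if and only if $(a,b)$ is nested, such that
\begin{equation}\label{tail}
\ell(a)<\ell(b)\leq r(b)\leq r(a)=\ell(a_{k-1})<\ell(w)
\quad\text{for all } w\in V(Q)\setminus\{a,b,a_{k-1}\}.
\end{equation}
Indeed, under (L1) we take for $a_{-1}$ any vertex with left endpoint $r(a)$.
Under (L2) we add $a$ and $b$ to a tail of $(a^*,b^*)$.
By (\ref{tail}) for that tail, $a^*$ is their only neighbor in it, and (\ref{tail}) holds again.

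\begin{claim}\label{c1}
If $(a,b)$ is a left pair and $t$ is a vertex with $\ell(a)<\ell(t)<\ell(b)$, then $r(b)=r(a)<r(t)$.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c1}:}
Let $Q\cong Q_k$ be a tail of $(a,b)$, and let $X$ be the set of vertices $x$ with $\ell(a)\leq r(x)<\ell(b)$.
By (\ref{tail}), neither $t$ nor any vertex of $X$ lies in $Q$, and $a$ is the only neighbor in $Q$ of each vertex of $X$.
As $G$ has no induced $R_k$, the set $X$ is a clique.

Choose vertices $p$ and $q$ with $r(p)=\ell(a)$ and $r(q)=\ell(t)$.
Both lie in $X$, so they extend $Q$ to an induced $Q_{k+1}$ with $a_{k+1}=p$ and $b_{k+1}=q$.
Since $t$ is disjoint from $p$, it is not in $X$, and so $r(t)\geq\ell(b)$.
Thus $t$ is adjacent to $q$, $a$, and $b$, but not to $p$.
As $Q$, $p$, $q$, and $t$ induce neither $S_{k+1}$ nor $S_{k+1}''$,
the vertex $t$ has a neighbor $w\in V(Q)\setminus\{a,b,a_{k-1}\}$.
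Hence $k\geq1$, which gives $r(b)=r(a)$, and $r(t)\geq\ell(w)>r(a)$ by (\ref{tail}).
$\Box$

\bigskip

Claim \ref{c1} has two consequences.
\begin{itemize}
\item[(A)] \textit{If $(a,b)$ is nested, then $a=[\ell(b)-1,r(b)+1]$.}
Otherwise, by symmetry, $\ell(a)+1<\ell(b)$, and a vertex $t$ with left endpoint $\ell(a)+1$ violates Claim \ref{c1}.
\item[(B)] \textit{If $(a,b)$ is a left pair with $r(a)=r(b)$, then no third vertex has this right endpoint.}
Otherwise, the longest and the shortest of the three form a left pair by (L2), and the remaining one violates Claim \ref{c1}.
\end{itemize}

\begin{claim}\label{c2}
There is no left pair $(a,b)$ together with a right pair $(a',b')$ such that $\ell(a)=r(b')$ and $\ell(b)=r(a')$.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c2}:}
Suppose such pairs exist, with tails $Q\cong Q_k$ and $Q'\cong Q_{k'}$.
Put $i=\ell(a)$ and $j=\ell(b)$, so $i<j$.
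By (\ref{tail}) and its mirror image, the vertices of $Q-a$ lie in $[j,\infty)$, those of $Q'-a'$ lie in $(-\infty,i]$,
and both $a$ and $a'$ contain $[i,j]$.

If $a=a'$, then the two tails induce $R_{k+k'}$, a contradiction.
So the tails are disjoint, and $aa'$, $ab'$, and $ba'$ are edges.
As $G$ has no induced $T_{k,k'}$, there is a fourth edge between the tails.
By symmetry, it joins $a'$ to some $w\in V(Q)\setminus\{a,b\}$.
Then
\[ j=r(a')\geq\ell(w)\geq r(a)\geq r(b)\geq\ell(b)=j. \]
So the three vertices $a$, $b$, and $a'$ have the same right endpoint, contrary to (B).
$\Box$

\begin{claim}\label{c3}
If $(a,b)$ is a left pair, then $\ell(b)=\ell(a)+1$, and $a$ is contained in no other vertex.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c3}:}
We use induction along the definition of left pairs.
If either assertion fails, then there is a vertex $c\neq a$ with $\ell(c)<\ell(b)$ and $r(c)\geq r(a)$.
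This is clear for the second assertion.
For the first, apply Claim \ref{c1} to a vertex $c$ with left endpoint $\ell(a)+1$.

If $(a,b)$ is nested, then so is $(c,b)$, and (A) gives $c=a$, a contradiction.
So $r(a)=r(b)=\ell(a^*)$ for a left pair $(a^*,b^*)$.
By (B), we have $r(c)>r(b)$.
Thus $(c,b)$ is nested, and in particular it is a right pair.
By (A) and induction, $r(c)=r(b)+1=\ell(a^*)+1=\ell(b^*)$.
Now $(a^*,b^*)$ and $(c,b)$ contradict Claim \ref{c2}.
$\Box$

\bigskip

We now define a new representation $I$.
Call a vertex \textit{inner} if it is the second entry of a left or right pair, and \textit{outer} otherwise.
Let $\varepsilon=1/(2|V(G)|)$.
Let $\alpha(v)$ be the number of vertices that are longer than $v$ and have the same left endpoint,
and define $\beta(v)$ likewise for the right endpoint.
For an outer vertex $v$, put
\[ I(v)=[\ell(v)-\varepsilon\alpha(v),\ r(v)+\varepsilon\beta(v)]. \]
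Each endpoint has moved by less than $1/2$.
For an inner vertex $b$, choose a left or right pair $(a,b)$, and
\[ \text{let $I(b)$ be the interval $a$ without those of its endpoints that do not belong to $b$.} \]
By Claim \ref{c3}, no other vertex contains $a$.
Hence $a$ is outer and $I(a)=a$, so $I(b)$ has the same endpoints as $I(a)$.
By Claim \ref{c3} and (A), the interval $a$ exceeds $b$ by at most $1$ at either end.
Therefore every vertex $v$ satisfies
\begin{equation}\label{sandwich}
v\subseteq I(v)\subseteq(\ell(v)-1,\ r(v)+1).
\end{equation}

\textit{The function $I$ represents $G$.}
By (\ref{sandwich}), adjacent vertices receive intersecting intervals.
Suppose that $r(u)<\ell(v)$ and $x\in I(u)\cap I(v)$.
By (\ref{sandwich}), there is an integer $i$ with $r(u)=i<x<i+1=\ell(v)$.
Thus $u$ and $v$ are not both outer, and by symmetry we may assume that $v$ is inner.
The pair $(a,v)$ chosen for $v$ has $\ell(a)=i$.
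It is a left pair, because a right pair with different left endpoints is nested.
If $u$ is inner, then in the same way we get a right pair $(a',u)$ with $r(a')=i+1$, contrary to Claim \ref{c2}.
If $u$ is outer, then $\beta(u)>0$, so some vertex $w$ longer than $u$ has $r(w)=r(u)=\ell(a)$.
But then $(w,u)$ is a left pair by (L2), and $u$ is inner, a contradiction.

\textit{The intervals can be given length $1$.}
Two outer vertices do not form a nested pair, so they can be named $u$ and $v$ with $\ell(u)\leq\ell(v)$ and $r(u)\leq r(v)$.
If $\ell(u)=\ell(v)$, then $\alpha(u)>\alpha(v)$, and if $r(u)=r(v)$, then $\beta(u)<\beta(v)$.
In all cases, each endpoint of $I(u)$ is strictly smaller than the corresponding endpoint of $I(v)$.
Moreover, $I(v)$ has positive length for every outer vertex $v$.
Otherwise $v$ is a single point that is an endpoint of no other vertex,
and any neighbor $w$ of $v$ gives a nested pair $(w,v)$.

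By Lemma \ref{stretch}, some increasing bijection $h$ of $\mathbb{R}$ maps the interval $I(v)$ of every outer vertex $v$ onto a unit interval.
The interval of an inner vertex has the same endpoints as that of an outer vertex, so it is mapped onto a unit interval too.
Since $h$ preserves intersections and disjointness, $v\mapsto h(I(v))$ represents $G$.
This proves (i).
$\Box$

\bigskip

As an illustration, take the vertices $[1,1]$, $[1,2]$, $[2,2]$, $[2,4]$, $[3,3]$, $[4,4]$.
The pair $([2,4],[3,3])$ is nested, and (L2) adds the left pair $([1,2],[2,2])$.
The function $I$ assigns the intervals $[1-\varepsilon,1]$, $[1,2]$, $(1,2]$, $[2,4]$, $(2,4)$, $[4,4+\varepsilon]$, in this order.

Statement (iii) also gives the characterization from \cite{joos} for graphs that may have twins.

\begin{coro}\label{maincoro}
The mixed unit interval graphs are exactly the
$\{G_1\}\cup\mathcal{R}\cup\mathcal{S}\cup\mathcal{S}''\cup\mathcal{T}$-free interval graphs.
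\end{coro}

\noindent
\textit{Proof of Corollary \ref{maincoro}:}
The listed graphs are twin-free, as one reads off from their definitions.
By Theorem \ref{mainthm}, none of them is a mixed unit interval graph, and so none is an induced subgraph of one.
Conversely, let $G$ be an interval graph containing none of them as an induced subgraph.
Keep one vertex from each class of vertices with equal closed neighborhoods.
The resulting induced subgraph is twin-free and satisfies (iii), so it has a representation by unit intervals.
Giving each deleted vertex the interval of its remaining twin yields such a representation of $G$.
$\Box$

\end{document}
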